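\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linkcolor=blue,citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}[1]{\textnormal{tr}(#1)}
\newcommand{\vs}[1]{\textnormal{v}(#1)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}

\title[A short proof of Majumder's bound]{A short proof of Majumder's bound on the number of points\\ in a maximal intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Lov\'{a}sz asked for the largest number $N(k)$ of points in a maximal intersecting family of $k$-sets. Majumder proved that $N(k)\leq\frac12\binom{2k-2}{k-1}+n(k,k-2)$ for every $k\geq2$, where $n(k,t)$ is the largest number of points in an intersecting set pair system with parameter $(k,t)$. It follows that $N(k)$ is asymptotically at most $3$ times the Erd\H{o}s--Lov\'{a}sz lower bound. His proof transforms the family repeatedly by merging points. We give a direct proof in half a page. It rests on one observation: a subfamily with transversal size $k-1$ already covers all but at most one point of every block.
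\end{abstract}
\maketitle

\section{Introduction}

We follow the terminology of \cite{Maj}. A \emph{family} $\F$ is a collection of finite sets, called \emph{blocks}. Their union $P_{\F}$ is the set of \emph{points} of $\F$, and $\vs{\F}=\#(P_{\F})$. A set meeting all the blocks is a \emph{blocking set}. The blocking sets of least size are the \emph{transversals}, and this least size is written $\tr{\F}$. The empty family has transversal size $0$.

\begin{definition}
A \emph{maximal intersecting family of $k$-sets}, or $MIF(k)$, is a family of $k$-sets whose transversals are exactly its own blocks.
\end{definition}

Thus any two blocks of a $MIF(k)$ meet, and no set of $k-1$ points meets all of them. Erd\H{o}s and Lov\'{a}sz \cite{EL} showed that a $MIF(k)$ has at most $k^k$ blocks; in particular it is finite. They raised the problem of estimating
\[
N(k):=\max\{\vs{\F}:\F\text{ is a }MIF(k)\},
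\]
and gave an example showing that
\begin{equation}\label{lower}
N(k)\geq 2k-2+\frac12\binom{2k-2}{k-1}.
\end{equation}
The upper bounds are expressed by means of the following notion.

\begin{definition}
Pairs of finite sets $(A_i,B_i)$, $1\leq i\leq n$, form an \emph{intersecting set pair system}, or $ISP$, if $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\neq\emptyset$ for all $i\neq j$. Its \emph{points} are the elements of the sets $A_i\cup B_i$. It is an $ISP(k,t)$ if every $A_i$ has size $k$ and every $B_i$ has size $t$. The largest number of points in an $ISP(k,t)$ is denoted by $n(k,t)$. We allow $t=0$.
\end{definition}

Bollob\'{a}s \cite{Bol} proved that every $ISP$ satisfies
\begin{equation}\label{Bollobas}
\sum_{i=1}^{n}\binom{\#(A_i)+\#(B_i)}{\#(A_i)}^{-1}\leq1.
\end{equation}
In particular, an $ISP(k,t)$ has at most $\binom{k+t}{k}$ pairs. Tuza \cite{Tuza} used \eqref{Bollobas} to estimate $n(k,t)$, and obtained $N(k)\leq n(k,k-1)\leq(2+o(1))\binom{2k-2}{k-1}$. The main theorem of Majumder \cite{Maj} is the inequality
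\begin{equation}\label{main}
N(k)\leq\frac12\binom{2k-2}{k-1}+n(k,k-2)\qquad(k\geq2).
\end{equation}
From this and Tuza's estimate he deduced
\begin{equation}\label{explicit}
N(k)\leq\frac32\sum_{i=1}^{k-1}\binom{2i}{i}-\frac12\binom{2k-2}{k-1}\sim\frac32\binom{2k-2}{k-1}.
\end{equation}
(Here one needs $k\geq3$. For $k=2$ the bound equals $2$, while a triangle has three points.)

Recently Iarovikova, Kupavskii, Liu, Lobatskii and Shubin \cite{IKLLS} proved that $N(k)=(\frac12+o(1))\binom{2k-2}{k-1}$. For large $k$ this is stronger than \eqref{main} and \eqref{explicit}, and we do not reprove it here. Their argument is much longer than ours. It involves random sampling of pairs, a separation of the points by degree, and a new weighted inequality for cross-intersecting families.

Our purpose is to give a short proof of \eqref{main} for every $k\geq2$. The proof in \cite{Maj} fixes a point $\alpha$ and merges into it, one at a time, points that share no block with it. One has to show that each merger can be completed to a $MIF(k)$ losing exactly one point, to follow pairs of blocks through the whole sequence of families, and to bound the points of the last family by way of the transversals of an auxiliary one. We work in the given family throughout. In Theorem~\ref{outside} we show that \emph{any} subfamily with transversal size $k-1$ misses at most $\frac12\binom{2k-2}{k-1}$ points. A minimal such subfamily has at most $n(k,k-2)$ points, and \eqref{main} follows (Theorem~\ref{N(k)}). In Corollary~\ref{three} we also derive \eqref{explicit}, proving the case of Tuza's estimate that is needed. So the only results we quote in the proofs are \eqref{Bollobas} and the finiteness of a $MIF(k)$.

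Several ingredients are borrowed. Attaching an $ISP$ to a minimal subfamily of given transversal size is a standard device, found in \cite{Tuza} and in \cite{Maj}. Using a pair of disjoint $(k-1)$-sets in both orders, to gain the factor $\frac12$, is the last step of Majumder's proof. The deletion argument in Corollary~\ref{three} is Tuza's. What we add is the observation that opens the proof of Theorem~\ref{outside}, which makes the merging unnecessary.

Majumder conjectured that equality holds in \eqref{lower} for all $k\geq2$; Hanson and Toft \cite{HT} had proved this for $k\leq4$. In the Erd\H{o}s--Lov\'{a}sz example, the $k$-subsets of a $(2k-2)$-set form a subfamily with transversal size $k-1$, and exactly $\frac12\binom{2k-2}{k-1}$ points lie outside it. So Theorem~\ref{outside} is sharp for every $k\geq2$, and the gap between \eqref{lower} and \eqref{main} comes only from counting the points of the subfamily.

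\section{Proofs}

Throughout this section $k\geq2$.

\begin{theorem}\label{outside}
Let $\F$ be a $MIF(k)$ and let $\E\subseteq\F$ satisfy $\tr{\E}\geq k-1$. Then
\[
\vs{\F}\leq\frac12\binom{2k-2}{k-1}+\vs{\E}.
\]
\end{theorem}

\begin{proof}
Put $X=P_{\F}\smallsetminus P_{\E}$. A block $B$ of $\F$ meets every block of $\E$, so $B\cap P_{\E}$ is a blocking set of $\E$ and has at least $k-1$ points. Hence \emph{each block of $\F$ contains at most one point of $X$}.

For each $x\in X$ choose a block $A_x\sqcup\{x\}$ of $\F$. Since $\#(A_x)<\tr{\F}$, some block of $\F$ is disjoint from $A_x$. It meets $A_x\sqcup\{x\}$, so it has the form $B_x\sqcup\{x\}$. Thus $A_x$ and $B_x$ are disjoint $(k-1)$-sets.

Let $x\neq y$ be points of $X$. A block through $x$ and a block through $y$ meet, and they have no common point in $X$. Hence each of $A_x,B_x$ meets each of $A_y,B_y$. As all these sets are nonempty, the $2\#(X)$ pairs
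\[
(A_x,B_x),\quad(B_x,A_x)\qquad(x\in X)
\]
form an $ISP(k-1,k-1)$. By \eqref{Bollobas}, $2\#(X)\leq\binom{2k-2}{k-1}$.
\end{proof}

\begin{theorem}[Majumder]\label{N(k)}
For $k\geq2$,
\[
N(k)\leq\frac12\binom{2k-2}{k-1}+n(k,k-2).
\]
\end{theorem}

\begin{proof}
Let $\F$ be a $MIF(k)$, and let $\E\subseteq\F$ be minimal under inclusion subject to $\tr{\E}\geq k-1$. For each $E\in\E$, the family $\E\smallsetminus\{E\}$ has a blocking set $T_E$ with at most $k-2$ points. This set misses $E$, since it is too small to block $\E$. It has exactly $k-2$ points, since adding a point of $E$ makes it block $\E$. So
\begin{equation}\label{system}
\{(E,T_E):E\in\E\}
\end{equation}
is an $ISP(k,k-2)$, and $\vs{\E}\leq n(k,k-2)$. Now apply Theorem~\ref{outside}.
\end{proof}

This completes the proof of \eqref{main}. It remains to turn it into a numerical bound.

\begin{corollary}[Majumder]\label{three}
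For $k\geq3$,
\[
N(k)\leq\frac32\sum_{i=1}^{k-1}\binom{2i}{i}-\frac12\binom{2k-2}{k-1}.
\]
As $k\to\infty$, the right side is asymptotic to $\frac32\binom{2k-2}{k-1}$.
\end{corollary}

\begin{proof}
We count the points of \eqref{system} by Tuza's method \cite{Tuza}.

\medskip
\noindent\textsf{Claim:} Let $s\geq3$. Suppose an $ISP$ has $\#(A_i)+\#(B_i)\leq s$ for all $i$, and $A_i\cap A_j\neq\emptyset$ for all $i\neq j$. Then it has at most $\sum_{r=1}^{s-1}\binom{r}{\lfloor r/2\rfloor}$ points.

\medskip
\noindent\texttt{Proof of the Claim:} We use induction on $s$. For $i\neq j$ the sets $A_i\cap A_j$, $A_i\cap B_j$ and $B_i\cap A_j$ are nonempty and pairwise disjoint, so any two pairs share at least three points. This settles $s=3$: the system then has at most $3=1+2$ points.

Let $s>3$. Discard pairs for as long as this leaves the set of points unchanged. Each remaining pair then has a point lying in no other pair. Delete one such point from each pair. No intersection between sets of different pairs is affected, so the new system satisfies the hypothesis with $s-1$ in place of $s$. The number of deleted points equals its number of pairs, which is at most $\binom{s-1}{\lfloor(s-1)/2\rfloor}$ by \eqref{Bollobas}. The Claim follows by induction.

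\medskip
Take $\F$ and $\E$ as in the proof of Theorem~\ref{N(k)}. The Claim applies to \eqref{system} with $s=2k-2$. Since $\binom{2i-1}{i-1}=\frac12\binom{2i}{i}$, it gives
\[
\vs{\E}\leq\sum_{r=1}^{2k-3}\binom{r}{\lfloor r/2\rfloor}
=\frac32\sum_{i=1}^{k-1}\binom{2i}{i}-\binom{2k-2}{k-1},
\]
and Theorem~\ref{outside} yields the stated bound. Finally, the ratio of consecutive terms $\binom{2i}{i}$ is at least $2$ and tends to $4$, so $\sum_{i=1}^{k-1}\binom{2i}{i}\sim\frac43\binom{2k-2}{k-1}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bol}
B.~Bollob\'{a}s, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 447--452.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'{a}sz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and finite sets (Keszthely, 1973), Colloq. Math. Soc. J\'{a}nos Bolyai \textbf{10}, North-Holland, 1975, 609--627.

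\bibitem{HT}
D.~Hanson and B.~Toft, \emph{On the maximum number of vertices in $n$-uniform cliques}, Ars Combin. \textbf{16-A} (1983), 205--216.

\bibitem{IKLLS}
E.~Iarovikova, A.~Kupavskii, H.~Liu, I.~Lobatskii and Y.~Shubin, \emph{Ground sets of intersecting set-pair systems and maximal intersecting families}, preprint, 2026, arXiv:2611.36499.

\bibitem{Maj}
K.~Majumder, \emph{On the maximum number of points in a maximal intersecting family of finite sets}, Combinatorica \textbf{37} (2017), 87--97; arXiv:1402.7158.

\bibitem{Tuza}
Zs.~Tuza, \emph{Critical hypergraphs and intersecting set-pair systems}, J. Combin. Theory Ser. B \textbf{39} (1985), 134--145.

\end{thebibliography}

\end{document}
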